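\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Weakly interacting Bose-Einstein condensates in arbitrary temperature-dependent traps: sharp bounds on the condensation temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction shift $\Delta T_c/T_c^0\simeq b_1x+b_2x^2$, with $x$ the scattering length in units of the thermal wavelength, is studied for three-dimensional traps of arbitrary shape. Within the Hartree-Fock and semiclassical approximations we determine exactly which pairs $(b_1,b_2)$ can occur in traps that scale with temperature like those proposed by Castellanos \emph{et al.} One always has $-3.484<b_1<-3.206$, while $b_2$ takes every value above an explicit curve, including the measured value $46$. We also prove a comparison principle valid at every coupling. It shows that no such trap accounts for the $^{39}$K data at mean-field level if it rises no faster than $r^3$ up to the energy $k_BT$. With critical fluctuations included, the bounds on $b_1$ persist, and we find the exact range of the coefficient of $x^2\ln x$.
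\end{abstract}

\maketitle

\section{Introduction}

Bose-Einstein condensation (BEC) was predicted a century ago \cite{Bose,Einstein} and has been produced in dilute atomic vapors since 1995 \cite{Anderson,Davis}. These systems allow one to measure how the condensation temperature $T_c$ departs from its ideal-gas value $T_c^0$ as the $S$-wave scattering length $a$ is varied. In a uniform gas the shift $\Delta T_c=T_c-T_c^0$ is positive and is due to critical fluctuations \cite{Baym,AMT}.

In a harmonic trap the leading shift is instead a mean-field (MF) effect. One writes
\begin{equation}
\frac{\Delta T_c}{T_c^0}\simeq b_1x+b_2x^2,\qquad x\equiv\frac{a}{\lambda_{T_c^0}},\qquad
\lambda_T\equiv\Big(\frac{2\pi\hbar^2}{mk_BT}\Big)^{1/2}.
\label{shift}
\end{equation}
Hartree-Fock (HF) theory gives $b_1\simeq-3.426$ \cite{GPS} and $b_2\simeq18.8$ \cite{Briscese}. Equilibrium measurements on $^{39}$K, which reach $x\approx0.04$, are fitted by $b_1^{exp}=-3.5\pm0.3$ and $b_2^{exp}=46\pm5$ \cite{Smith}, or by $b_2^{exp}=42\pm2$ when $b_1$ is fixed at $-3.426$ \cite{SH}. A numerical solution of the harmonic HF problem over this range gives an effective coefficient of only $11.7$ \cite{SH}. Critical fluctuations add to (\ref{shift}) a term $b_2'x^2\ln x$ with $b_2'\simeq-45.86$ \cite{AT}.

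These ideas have been extended to power-law traps. The first-order shift is given in Refs.~\cite{Shi,Salasnich}, the HF shift through second order by Zobay \cite{Zobay}, and the leading effect of critical fluctuations by Zobay, Metikas and Kleinert \cite{ZMK}.

Several attempts have been made to reach $b_2^{exp}$ without leaving MF theory. Reference \cite{Briscese} suggested that terms beyond second order might be responsible, and Ref.~\cite{Sergeenkov} changed the coupling through a Zeeman term. Castellanos, Briscese, Grether and de Llano \cite{CBGL} kept the interaction and let the trap depend on temperature. They considered
\begin{align}
V(r,T)&=k_BT\,v^2(1+d\,v^\beta),\label{pot1}\\
V(r,T)&=k_BT\,v^{2+\delta},\qquad v^2\equiv m\omega^2r^2/2k_BT,\label{pot2}
\end{align}
and reported $(b_1,b_2)\simeq(-3.76,25.3)$ and $(-3.79,26.0)$ for selected parameters. How far this approach can go, and whether MF theory can explain the data at all, was left open.

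Here we treat all trap shapes at once. We find sharp shape-independent bounds on the first-order shift, Eq.~(\ref{window}), and the exact set of attainable pairs $(b_1,b_2)$, Eq.~(\ref{region}). We then order the shifts of different traps at every coupling, Eq.~(\ref{compare}), and confront the result with the data. Finally, we find the exact set of pairs $(b_1,b_2')$ beyond MF theory, Eq.~(\ref{region2}). To our knowledge no such results were available for general traps. They rest on writing each coefficient as the average of a trap-independent sequence, and on proving monotonicity and convexity properties of these sequences.

\section{Mean field Hartree-Fock approximation}

Let $V({\bf r},T)\ge0$ be the trap, with hard walls allowed, and put $U=V/k_BT$. Its shape enters through
\begin{equation}
W(u)={\rm vol}\{{\bf r}:U<u\},\qquad Z_j=\int d^3r\,e^{-jU}=j\int_0^\infty W(u)e^{-ju}du .
\end{equation}
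We assume $Z_1<\infty$, $W(u)>0$ for $u>0$, and $W(0^+)=0$, so that the trap has no flat bottom. Whenever second-order coefficients are discussed we also assume
\begin{equation}
W(u)=O(u^\gamma)\quad(u\to0)\quad\text{for some }\gamma>1/2 .
\label{H2}
\end{equation}
This means that the bottom is less flat than $r^6$, and it implies $\sum_jj^{-1/2}Z_j<\infty$. We take $a\ge0$ throughout.

With the Bose functions $g_s[z]=\sum_{j\ge1}z^j/j^s$ and $\zeta\equiv\zeta(3/2)$, define
\begin{equation}
G(u)=g_{3/2}[e^{-u}],\qquad F(u)=\zeta-G(u),\qquad F'(u)=g_{1/2}[e^{-u}].
\end{equation}
For small $u$ one has the expansion \cite{Robinson}
\begin{equation}
F(u)=2\sqrt{\pi u}-p_0u+O(u^2),\qquad p_0=-\zeta(1/2)\simeq1.46035,
\label{Rob}
\end{equation}
which may be differentiated term by term.

The semiclassical HF spectrum is $p^2/2m+V+2gn({\bf r})$ with $g=4\pi\hbar^2a/m$. Condensation sets in when the chemical potential reaches its minimum, $\mu_c=2g\zeta/\lambda_T^3$. The critical density profile is then $n\lambda_T^3=D(U,q)$, where
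\begin{equation}
D(u,q)=G(\alpha),\qquad \alpha+qF(\alpha)=u,\qquad q\equiv4a/\lambda_T .
\label{HF}
\end{equation}
Since $\alpha+qF(\alpha)$ increases from $0$ to $\infty$, the solution $\alpha$ is unique. Writing $D(U,q)=\int_U^\infty K\,du$, we obtain the critical number $N_c$ in the form
\begin{equation}
N_c\lambda_T^3\equiv\Phi(q)=\int_0^\infty W(u)K(u,q)\,du,\qquad
K=-\partial_uD=\frac{F'(\alpha)}{1+qF'(\alpha)} .
\label{Phi}
\end{equation}

Implicit differentiation of (\ref{HF}) gives, with all functions evaluated at $\alpha$,
\begin{equation}
\partial_qD=\frac{FF'}{1+qF'},\qquad
\partial_q^2D=-\frac{2FF'^2}{(1+qF')^2}-\frac{F^2F''}{(1+qF')^3}.
\label{derivs}
\end{equation}
Let $q\le1$. For small $\alpha$, Eq.~(\ref{Rob}) shows that $\partial_qD$ is bounded and that $|\partial_q^2D|\lesssim(\sqrt\alpha+q)^{-1}\lesssim u^{-1/2}$. For large $\alpha$ both derivatives are $O(e^{-u})$, because $\alpha\ge u-\zeta$. They are therefore dominated by multiples of $G(u)$ and $F'(u)$, respectively, and we may differentiate $\Phi=\int D(U,q)\,d^3r$ under the integral sign.

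At $q=0$ the derivatives (\ref{derivs}) are $FF'$ and $-(F^2F')'$; these kernels also appear in Refs.~\cite{Briscese,ZMK}. We expand them as
\begin{equation}
FF'=\sum_{j\ge1}A_j\frac{e^{-ju}}{j^{3/2}},\qquad (F^2F')'=\sum_{j\ge1}B_j\frac{e^{-ju}}{j^{3/2}} .
\label{AB}
\end{equation}
The left sides equal $(F^2/2)'$ and $(F^3/3)''$, so that
\begin{equation}
A_j=j\zeta-\tfrac12j^{5/2}c_j^{(2)},\qquad
B_j=-j^2\zeta^2+j^{7/2}\big(\zeta c_j^{(2)}-\tfrac13c_j^{(3)}\big),
\label{explicit}
\end{equation}
where $c_j^{(k)}=\sum_{j_1+\dots+j_k=j}(j_1\cdots j_k)^{-3/2}$. The first values are listed in Table~\ref{tab1}. Integration over the trap now yields
\begin{equation}
\frac{N_c}{N_c^0}=\frac{\Phi(q)}{\Phi(0)}=1+\langle A\rangle q-\tfrac12\langle B\rangle q^2+o(q^2),\qquad
\langle f\rangle\equiv\frac{\sum_jf_j\,j^{-3/2}Z_j}{\sum_jj^{-3/2}Z_j},
\label{Nc}
\end{equation}
with $N_c^0$ the ideal-gas critical number. The weight in $\langle f\rangle$ is the probability that an atom of the critical ideal gas belongs to a permutation cycle of length $j$ \cite{Feynman}. Equation (\ref{Nc}) holds at fixed $T$, however the trap depends on $T$.

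To pass to $T_c$, consider traps $V=k_BT\,U({\bf r}/\ell_T)$, with a fixed shape $U$ and $\ell_T\propto T^\kappa$. Then $N_c^0\propto T^\eta$ with $\eta=3/2+3\kappa$, which we take positive. The ratio $t=T_c/T_c^0$ is the unique root of
\begin{equation}
t^\eta\,\Phi(4x\sqrt t)/\Phi(0)=1,
\label{Tc}
\end{equation}
whose left side increases with $t$. Inserting (\ref{Nc}) with $q=4x(1+b_1x/2+\dots)$ gives
\begin{equation}
b_1=-\frac4\eta\langle A\rangle,\qquad b_2=\frac{\eta+2}{2}\,b_1^2+\frac8\eta\langle B\rangle .
\label{bgen}
\end{equation}
The harmonic trap and the potentials (\ref{pot1}) and (\ref{pot2}) have $\kappa=1/2$ and $\eta=3$. We call any trap with this value of $\kappa$ a \emph{scaling trap}. For these,
\begin{equation}
b_1=-\tfrac43\langle A\rangle,\qquad b_2=\tfrac{40}9\langle A\rangle^2+\tfrac83\langle B\rangle .
\label{b}
\end{equation}

\begin{table}[h]
\caption{The sequences (\ref{explicit}) and $C_j=2\pi j-B_j$. The limits are derived in Sec.~\ref{secA}.}
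\label{tab1}
\begin{tabular}{crrr}
\hline
$j$ & $A_j$ & $B_j$ & $C_j$\\ \hline
1 & 2.61238 & $-6.82450$ & 13.10769\\
2 & 2.39632 & 2.25763 & 10.30874\\
3 & 2.32577 & 9.37732 & 9.47224\\
4 & 2.29110 & 16.05557 & 9.07717\\
5 & 2.27054 & 22.56772 & 8.84821\\
$\infty$ & 2.19053 & $\infty$ & 7.99738\\ \hline
\end{tabular}
\end{table}

\section{$T$-dependent generic potentials and $T_c$}

\subsection{Properties of the sequences $A_j$ and $B_j$}
\label{secA}

As a function of $z=e^{-u}$, $F$ is analytic in the plane cut along $[1,\infty)$ and grows only like a power of $\ln|z|$. At $z=e^\varepsilon+i0$ one has $F=P(\varepsilon)-2i\sqrt{\pi\varepsilon}$ with $P$ real \cite{Erdelyi}. By (\ref{Rob}), $P(0)=0$ and $P'(0)=p_0$.

By Cauchy's formula, the coefficient of $z^j$ in $F^k$ is $\pi^{-1}\int_0^\infty{\rm Im}(F^k)\,e^{-j\varepsilon}d\varepsilon$. Here
\[
{\rm Im}\,F^2=-4\sqrt{\pi\varepsilon}\,P,\qquad {\rm Im}\,F^3=-6\sqrt{\pi\varepsilon}\,\big(P^2-\tfrac43\pi\varepsilon\big).
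\]
Let $E$ denote the average over $\xi>0$ with density $2\sqrt{\xi/\pi}\,e^{-\xi}$, whose first four moments are $3/2$, $15/4$, $105/8$ and $945/16$. Substituting $\varepsilon=\xi/j$ we find
\begin{equation}
A_j=E[\rho],\qquad B_j=2\pi j-C_j,\qquad C_j=E[\rho^2],\qquad \rho\equiv jP(\xi/j).
\label{spectral}
\end{equation}
These formulas extend the sequences to real $j$.

The key fact is that $P$ is convex. We use the identity \cite{Erdelyi}
\[
F''(u)=-g_{-1/2}[e^{-u}]=-\frac{\sqrt\pi}{2}\sum_{k=-\infty}^{\infty}(u+2\pi ik)^{-3/2}.
\]
On the cut the $k=0$ term is purely imaginary. Pairing $k$ with $-k$ and putting $\tan\varphi_k=\varepsilon/2\pi k$, we get
\begin{equation}
P''(\varepsilon)=\sqrt\pi\sum_{k\ge1}\frac{\psi(\varphi_k)}{(2\pi k)^{3/2}},\qquad
\psi(\varphi)=\cos^{3/2}\!\varphi\;\cos\Big(\frac{3\varphi}2-\frac\pi4\Big).
\end{equation}
On $[0,\pi/2)$ one has $0<\psi\le1$. Moreover, $\ln\psi$ is concave and $\psi(\pi/6)=(3/4)^{3/4}>2^{-1/2}=\psi(0)$. Hence $\psi\ge2^{-1/2}$ on $[0,\pi/6]$, an interval which contains every $\varphi_k$ when $\varepsilon\le2\pi/\sqrt3$. It follows that
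\begin{equation}
0<P''\le M\equiv\frac{\sqrt2\,\zeta}{4\pi}<0.294,\qquad P''(\varepsilon)\ge\frac M{\sqrt2}\quad\text{for }\varepsilon\le3.6 .
\label{Pbounds}
\end{equation}

Let a dot denote $d/dj$. Since $\dot\rho=-\int_0^{\xi/j}sP''(s)\,ds$, we have
\begin{equation}
p_0\xi<\rho\le p_0\xi+\frac{M\xi^2}{2j},\qquad
0<-\dot\rho\le\frac{M\xi^2}{2j^2},\qquad
\ddot\rho=\frac{\xi^2}{j^3}P''(\xi/j)>0 .
\label{rho}
\end{equation}
Thus $A_j$ is strictly decreasing and strictly convex, with limit $3p_0/2$. Likewise $C_j$ decreases to $15p_0^2/4$, and so $B_j$ is strictly increasing.

We also need to know that the slopes
\begin{equation}
\sigma_j=\frac{B_{j+1}-B_j}{A_j-A_{j+1}}
\end{equation}
increase with $j$. Take real $j\ge2$, so that $\xi\le7.2$ implies $\xi/j\le3.6$. The part of $E[\xi^2]=15/4$ coming from $\xi>7.2$ is at most $E[\xi^3]/7.2<15/8$. Equations (\ref{Pbounds}) and (\ref{rho}) then give
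\begin{gather*}
\ddot A\ge\frac{15M}{8\sqrt2\,j^3},\qquad|\dot A|\le\frac{15M}{8j^2},\\
0<\ddot C=2E[\dot\rho^2+\rho\ddot\rho]\le\frac1{j^3}\Big(2p_0M\,\frac{105}8+\frac{3M^2}{2j}\,\frac{945}{16}\Big)<\frac{15.2}{j^3}.
\end{gather*}
Since $\dot B>2\pi$,
\begin{equation}
\frac{d}{dj}\ln\frac{\dot B}{|\dot A|}=\frac{\ddot A}{|\dot A|}-\frac{\ddot C}{\dot B}
\ge\frac1j\Big(\frac1{\sqrt2}-\frac{15.2}{8\pi}\Big)>0 .
\end{equation}
By Cauchy's mean value theorem, $\sigma_j$ increases for $j\ge2$. Table~\ref{tab1} gives $\sigma_1\simeq42.04$ and $\sigma_2\simeq100.9$. Therefore
\begin{equation}
42<\sigma_1<\sigma_2<\sigma_3<\cdots .
\label{sigma}
\end{equation}
In particular, the sequence $B_j+42A_j$ is increasing.

\subsection{$T$-dependent generic potential of arbitrary shape}
\label{secB}

Define
\begin{equation}
{\cal A}(u)=\frac{FF'}{G},\qquad{\cal B}(u)=\frac{(F^2F')'}{G},\qquad{\cal J}(u)=\frac{F'}{G}.
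\end{equation}
These are the averages of $A_j$, $B_j$ and $j$ with the weights $j^{-3/2}e^{-ju}/G(u)$. The $u$ derivative of such an average is minus the covariance of the sequence with $j$. Hence ${\cal A}$ is strictly increasing, while ${\cal B}$, ${\cal B}+42{\cal A}$ and ${\cal J}$ are strictly decreasing. The end values follow from (\ref{Rob}) and from the $j=1$ terms. As $u$ runs from $0$ to $\infty$,
\begin{equation}
{\cal A}:\ 2\pi/\zeta\to\zeta,\qquad{\cal B}:\ +\infty\to-\zeta^2,\qquad{\cal J}:\ +\infty\to1 .
\end{equation}

For a given trap, $\langle A\rangle$, $\langle B\rangle$ and $\langle j\rangle$ are the integrals of these three functions against the probability measure $dw=G(u)\,dW(u)/\Phi(0)$. Our assumptions on $W$ prevent $dw$ from being concentrated at one point. We conclude that in \emph{every} trap, with any dependence on $T$,
\begin{equation}
9.62\simeq\frac{8\pi}{\zeta(3/2)}<\lim_{a\to0}\frac{N_c/N_c^0-1}{a/\lambda_T}<4\zeta(3/2)\simeq10.45 .
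\label{window}
\end{equation}
The first-order shift of the critical number is thus independent of the trap to about $\pm4\%$. For scaling traps,
\begin{equation}
-3.483\simeq-\tfrac43\zeta<b_1<-\frac{8\pi}{3\zeta}\simeq-3.207 .
\label{b1window}
\end{equation}
This whole interval lies inside $b_1^{exp}=-3.5\pm0.3$, so the measured $b_1$ does not discriminate between shapes.

We turn to second order. Fix $u_0>0$. Since ${\cal A}'\neq0$, we can choose $\Lambda$ and $c$ so that
\begin{equation}
G(u)\big[{\cal B}(u)+\Lambda{\cal A}(u)-c\big]=\sum_jf_j\,j^{-3/2}e^{-ju},\qquad f_j=B_j+\Lambda A_j-c,
\label{tangent}
\end{equation}
and its derivative vanish at $u_0$. The increments are $f_{j+1}-f_j=(A_j-A_{j+1})(\sigma_j-\Lambda)$. By (\ref{sigma}) they change sign at most once, so $f_j$ changes sign at most twice.

Descartes' rule for power series \cite{PS} states that the number of positive zeros inside the circle of convergence, counted with multiplicity, does not exceed the number of sign changes of the coefficients. So $u_0$ is the only zero of (\ref{tangent}), and it is exactly double. The expression is positive near $u=0$, and hence for all $u\ne u_0$. In other words, the curve $({\cal A},{\cal B})$ is strictly convex. Choosing $u_0$ with ${\cal A}(u_0)=\langle A\rangle$ and integrating the bracket in (\ref{tangent}) against $dw$, we obtain $\langle B\rangle>{\cal B}(u_0)$.

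Conversely, every point strictly above the curve occurs. Take $W'(u)=c_0u^{1/2}+\phi(u)$, with $c_0>0$ and $\phi\ge0$ smooth and compactly supported in $(0,\infty)$. This $W$ belongs to the smooth radial trap $U=W^{-1}(4\pi r^3/3)$, which is exactly harmonic near its center. Such $W$ form a convex cone. Since $\langle A\rangle$ and $\langle B\rangle$ are ratios of linear functionals of $W$ with a common positive denominator, the attained pairs form a convex set.

The closure of this set contains the curve, as one sees by concentrating $\phi$ at a point and letting $c_0\to0$. The set therefore contains the interior of the convex hull of the curve. Because ${\cal B}\to+\infty$ at the left end, this interior is the entire open region above the curve.

We have thus shown that a pair $(b_1,b_2)$ is realized by a scaling trap obeying (\ref{H2}) \emph{if and only if}, for some $0<u<\infty$,
\begin{equation}
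b_1=-\tfrac43{\cal A}(u),\qquad b_2>\tfrac{40}9{\cal A}(u)^2+\tfrac83{\cal B}(u).
\label{region}
\end{equation}
In particular, the bounds (\ref{window}) and (\ref{b1window}) are sharp. The right side of the inequality in (\ref{region}) has derivative less than $(\frac{80}9\zeta-112){\cal A}'<0$. Its value at $u=\infty$ therefore gives the sharp bound
\begin{equation}
b_2>\tfrac{16}9\,\zeta(3/2)^2\simeq12.13 .
\end{equation}
There is no upper bound. The harmonic point $(-3.426,18.8)$ lies in the region (\ref{region}), and hence so do $(-3.426,42)$ and $(-3.426,46)$. Both experimental values of $b_2$ are attained exactly, at the harmonic value of $b_1$.

The freedom to raise $b_2$ is also present in $T$-independent traps. There (\ref{Nc}) gives $b_1=-4\langle A\rangle/\eta$ with $\eta=d\ln N_c^0/d\ln T$. The coefficient $b_2$ equals $8\langle B\rangle/\eta$ plus terms built from $\eta$, $\langle A\rangle$ and their first derivatives in $\ln T$.

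Insert into a harmonic trap a shell of volume $\epsilon$ at the constant energy $u_1k_BT_c^0$, with $u_1\ll1$. The latter terms change by $O(\epsilon)$, uniformly in $u_1$, whereas $\langle B\rangle$ changes by $2\pi^{3/2}\epsilon\,u_1^{-1/2}/\Phi(0)+O(\epsilon)$. Letting $\epsilon\to0$ with $u_1\propto\epsilon^2$ produces any $b_2>18.8$, with $b_1\to-3.426$. Taylor coefficients are thus very sensitive to the trap bottom, and a meaningful test against data requires control at finite $x$.

\subsection{Comparison of generic potentials at arbitrary coupling}
\label{secC}

Call a trap $W$ \emph{softer} than a trap $\widetilde W$ if $W/\widetilde W$ is nondecreasing in $u$. We first show that $K(u,q)/K(u,0)$ increases with $u$.

Put $y=F(\alpha)$ and regard $\alpha$ as a function of $y$. Then $u=\alpha(y)+qy$ and $K=1/(\alpha'+q)$, with $\alpha'>0$. At fixed $u$ one has $\partial_qy=-yK$, whence
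\begin{equation}
J\equiv\partial_q\ln K=y\alpha''K^2-K,\qquad
\frac{\partial J}{\partial y}\Big|_q=K^3\big[(\alpha'+q)(2\alpha''+y\alpha''')-2y\alpha''^2\big].
\label{J}
\end{equation}
At $q=0$, $J=-(FF')'/F'$ is the average of $A_j$ with weights proportional to $j^{-1/2}e^{-ju}$. Its $u$ derivative is therefore strictly positive, and so is the bracket in (\ref{J}) at $q=0$. This forces $2\alpha''+y\alpha'''>0$, so the bracket remains positive for all $q>0$. Thus $J$ increases with $u$ at each $q$, and integration over $q$ proves the claim.

By (\ref{Phi}), $\Phi(q)/\Phi(0)$ is the average of $K(u,q)/K(u,0)$ with the weight $W(u)K(u,0)\,du$. Multiplying a weight by a nondecreasing function cannot lower the average of an increasing function. Hence, if $W$ is softer than $\widetilde W$,
\begin{equation}
\frac{N_c}{N_c^0}\ge\frac{\widetilde N_c}{\widetilde N_c^0}\quad\text{for all }a/\lambda_T,\qquad
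\frac{T_c}{T_c^0}\le\frac{\widetilde T_c}{\widetilde T_c^0}\quad\text{for all }x .
\label{compare}
\end{equation}
The first inequality holds for any $T$ dependence. The second follows from (\ref{Tc}) when the two traps have the same $\eta$.

The coefficients are ordered as well. The ratio $Z_j/\widetilde Z_j$ is the average of $W/\widetilde W$ with weight $\widetilde We^{-ju}du$, so it does not increase with $j$. Every increasing sequence thus has an average in $W$ no larger than in $\widetilde W$. Apply this to $-A_j$ and $B_j+42A_j$, and let $\Delta\ge0$ be the excess of $\langle A\rangle$ in the softer trap. For scaling traps, (\ref{b}) gives
\begin{equation}
b_1\le\tilde b_1,\qquad b_2-\tilde b_2\le\big(\tfrac{80}9\zeta-112\big)\Delta\le0 .
\label{bcompare}
\end{equation}

There is a simple criterion for softness. Suppose that $V$ vanishes at the origin, is smooth and free of hard walls up to the energy $u_*k_BT$, and satisfies
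\begin{equation}
{\bf r}\cdot\nabla V\le p\,V\qquad\text{wherever }V<u_*k_BT .
\label{core}
\end{equation}
Nothing is required at higher energies, and no symmetry is needed. Integrating along rays, $U({\bf r})<u$ implies $U(s{\bf r})<s^pu$ for $s\ge1$, provided $s^pu\le u_*$. Thus $W(s^pu)\ge s^3W(u)$, and the trap is softer than $\widetilde W=\min(u,u_*)^{3/p}$.

This reference trap is the power law $r^p$ ending in a hard wall at the energy $u_*k_BT$. It obeys (\ref{core}) below the wall, and it is the limit of smooth traps that obey (\ref{core}), so the resulting bounds are optimal. Taking $p=2$ and $u_*=\infty$ shows that no scaling trap with ${\bf r}\cdot\nabla V\le2V$ improves on the harmonic $b_2$.

For $p=3$ the reference problem is solvable in closed form. With $\alpha_*+qF(\alpha_*)=u_*$, Eq.~(\ref{Phi}) becomes
\begin{equation}
\widetilde\Phi(q)=\int_0^{\alpha_*}(\alpha+qF)F'\,d\alpha+u_*G(\alpha_*)
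=\zeta(5/2)-g_{5/2}[e^{-\alpha_*}]+\frac q2\big[\zeta^2-G(\alpha_*)^2\big].
\label{closed}
\end{equation}
Integrating (\ref{AB}) from $0$ to $u_*$ gives $\langle A\rangle=F^2/2\widetilde\Phi(0)$ and $\langle B\rangle=F^2F'/\widetilde\Phi(0)$, with $F$ and $F'$ evaluated at $u_*$.

Now take $u_*=1$. Condition (\ref{core}) with $p=3$ and $u_*=1$ is very weak. For example, any sum of centered Gaussian wells deeper than $k_BT$ satisfies it even with $p=2$. At $z=e^{-1}$ the series give $g_{1/2}=0.50603$, $g_{3/2}=0.42844$ and $g_{5/2}=0.39573$. Then $\widetilde\Phi(0)=0.94576$, $\langle A\rangle=2.5216$ and $\langle B\rangle=2.5520$, so that every scaling trap in this class has
\begin{equation}
b_2<35.1 .
\label{nogo1}
\end{equation}

For a test at finite coupling choose $\alpha_*=0.7$, where $g_{3/2}=0.61934$ and $g_{5/2}=0.55073$. This corresponds to $q=0.15052$ and $\widetilde\Phi(q)=1.27551$. Equations (\ref{Tc}) and (\ref{compare}) give
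\begin{equation}
\frac{N_c}{N_c^0}>1.348\quad\text{at }\frac a{\lambda_T}\simeq0.0376,\qquad\qquad
\frac{\Delta T_c}{T_c^0}<-0.094\quad\text{at }x\simeq0.0396 .
\label{nogo2}
\end{equation}
The first bound holds for any $T$ dependence, and the second for scaling traps. No expansion in $a$ has been made.

At this $x$ the experimental fits give $-0.066$ \cite{Smith} and $-0.070\pm0.003$ \cite{SH}, with a quoted systematic error of at most $0.01$. The data therefore violate (\ref{nogo2}). Since the harmonic trap belongs to the class, higher-order HF terms cannot close the gap as was suggested in Ref.~\cite{Briscese}.

Changing $\eta$ does not help either. By (\ref{Tc}) and (\ref{bgen}), at the same $q$,
\begin{equation}
\frac{\ln(T_c/T_c^0)}{b_1\,a/\lambda_{T_c}}=\frac{\ln[\Phi(q)/\Phi(0)]}{\langle A\rangle\,q}>\frac{\ln1.348}{\zeta\,q}>0.75
\end{equation}
for every $\eta$, whereas the two fits give $0.52$ and $0.56$.

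\subsection{$T$-dependent generic potentials with free parameters $\delta$, $d$ and $\beta$}

For the potential (\ref{pot2}) with $-2<\delta<4$, the weights in (\ref{Nc}) are $j^{-\nu}/\zeta(\nu)$ with $\nu=3/2+3/(2+\delta)$. Thus
\[
\langle B\rangle=2\pi\,\frac{\zeta(\nu-1)}{\zeta(\nu)}-\langle C\rangle .
\]
For static power laws the second-order coefficient is known as a quadrature \cite{Zobay}. Here we sum the terms $j\le4$ from Table~\ref{tab1} and bound the rest by $A_\infty<A_j\le A_5$ and $C_\infty<C_j\le C_5$.

For example, $\delta=2$ has $\zeta(9/4)=1.46021$ and $\zeta(5/4)=4.59511$, which give $2.5199<\langle A\rangle<2.5266$ and $11.947<\langle C\rangle<12.019$. For $\delta=1$ one has $W\propto u$, so $\Phi$ is linear in $q$, $\langle A\rangle=\zeta^2/2\zeta(5/2)$ and $\langle B\rangle=0$. Table~\ref{tab2} shows the results. The row $\delta=0$ reproduces Refs.~\cite{GPS,Briscese}.

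\begin{table}[h]
\caption{Coefficients for the potential (\ref{pot2}). Parentheses bound the error in the last digit due to the terms $j\ge5$. The last column is derived in Sec.~\ref{secE}.}
\label{tab2}
\begin{tabular}{rllr}
\hline
$\delta$ & $b_1$ & $b_2$ (HF) & $b_2'$\\ \hline
$-1$ & $-3.467$ & 13.41 & $-35.80$\\
$0$ & $-3.426(2)$ & 18.78(5) & $-45.86$\\
$0.5$ & $-3.407(2)$ & 23.0(1) & $-54.02$\\
$1$ & $-3.392$ & 28.76 & $-65.26$\\
$2$ & $-3.364(5)$ & 49.1(2) & $-105.45$\\ \hline
\end{tabular}
\end{table}

The trap $V=(m\omega^2r^2/2)^2/k_BT$, which is the case $\delta=2$, has both coefficients inside the error bars of Ref.~\cite{Smith}. This is a statement about Taylor coefficients only, since the next term is of order $x^{5/2}$ \cite{Zobay}.

For the potential (\ref{pot1}) with $d>0$ and $-2<\beta<4$, the local exponent $rV'/V$ lies between $2$ and $2+\beta$. By (\ref{bcompare}), $b_1$ and $b_2$ lie between their values for $\delta=0$ and $\delta=\beta$. Thus $\beta=-1$ cannot raise $b_2$ above the harmonic value, and $\beta=1$ cannot raise it above $28.8$. For $\beta=2$, $b_2$ passes continuously from $18.8$ to $49.1$ as $d$ runs from $0$ to $\infty$.

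Our numbers differ from those of Ref.~\cite{CBGL}, many of which lie outside (\ref{b1window}). The formulas used there treat the $T$ inside $V$ as a constant when differentiating. For (\ref{pot2}) this amounts to taking $\eta=\nu$ instead of $\eta=3$. Indeed, for $\delta=1$ and $\eta=5/2$, Eq.~(\ref{bgen}) gives $b_1=-4.0698$, exactly their entry. It also gives $b_2=9b_1^2/4=37.27$, so we do not reproduce their value $33.38$.

\subsection{Generic potentials beyond the mean field}
\label{secE}

So far everything is exact within HF theory. We now include critical fluctuations at the level of rigor of Ref.~\cite{AT}, using the local density approximation in the wide-trap limit. Put $\hat a=a/\lambda_T$ and $u=(\mu_c-\mu)/k_BT$. We use three published results on the uniform gas.

First, in the normal phase \cite{HYL,AT},
\begin{equation}
n\lambda_T^3=G(\alpha)+8\hat a^2H(\alpha)+O(\hat a^3),\qquad
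H(u)=\sum_{i,j,k\ge1}\frac{(i+j+k)\,e^{-(i+j+k)u}}{(i+k)(j+k)\sqrt{ijk}},
\end{equation}
where $\alpha=-\mu/k_BT+4\hat aG(\alpha)$ collects the HF terms. At small $u$, $H=O(u^{-1/2}|\ln u|)$.

Second, the critical chemical potential is \cite{AT}
\begin{equation}
\mu_c/k_BT=4\zeta\hat a+32\pi\hat a^2\ln\hat a+O(\hat a^2).
\end{equation}

Third, for $\hat a^2\ll u\ll1$ the term of order $\hat a^k$ in the density behaves as $\hat a(\hat a/\sqrt u)^{k-1}$, up to logarithms. For $u\lesssim\hat a^2$ one has $n\lambda_T^3=\zeta+O(\hat a)$ \cite{Baym,AT,ZMK}.

The first two results give, outside the critical region,
\begin{equation}
n\lambda_T^3-D(u,4\hat a)=\big[32\pi\hat a^2\ln\hat a+O(\hat a^2)\big]F'(u)+8\hat a^2H(u)+\dots
\label{diff}
\end{equation}
We integrate this against $dW(u)$, assuming (\ref{H2}) with $\gamma<1$, which is no loss of generality. Split the integral at $u_1=\hat a^{2-\theta}$ with $0<\theta<2-1/\gamma$. Up to logarithms there are three errors:
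\begin{itemize}
\item the true difference below $u_1$ contributes $O(\hat a\,u_1^\gamma)$;
\item extending the displayed terms of (\ref{diff}) down to $u=0$ costs $O(\hat a^2u_1^{\gamma-1/2})$;
\item the omitted terms above $u_1$ contribute $O(\hat a^3u_1^{\gamma-1})$.
\end{itemize}
All three are $o(\hat a^2)$. Since $\int H\,dW$ is finite and $\int F'dW=\langle j\rangle\Phi(0)$,
\begin{equation}
\frac{N_c}{N_c^0}=1+4\langle A\rangle\hat a+32\pi\langle j\rangle\,\hat a^2\ln\hat a+O(\hat a^2).
\end{equation}

The bounds (\ref{window}) and (\ref{b1window}) therefore hold beyond MF theory. For scaling traps,
\begin{equation}
\frac{\Delta T_c}{T_c^0}=b_1x+b_2'x^2\ln x+O(x^2),\qquad b_2'=-\frac{32\pi}3\langle j\rangle .
\end{equation}
For the harmonic trap $\langle j\rangle=\zeta(2)/\zeta(3)$, which reproduces Ref.~\cite{AT}.

The argument of Sec.~\ref{secB} can now be repeated with $j$ in place of $B_j$. The slopes become $1/(A_j-A_{j+1})$, and they increase because $A_j$ is strictly convex. Also, ${\cal J}\to+\infty$ at the left end of the curve. Hence a pair $(b_1,b_2')$ is realized by a scaling trap obeying (\ref{H2}) \emph{if and only if}, for some $0<u<\infty$,
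\begin{equation}
b_1=-\tfrac43{\cal A}(u),\qquad b_2'<-\frac{32\pi}3{\cal J}(u).
\label{region2}
\end{equation}
In particular $b_2'<-32\pi/3\simeq-33.5$, and this bound is sharp. No choice of shape removes the logarithm.

\section{Conclusions}

We have determined the full range of the first two coefficients of the HF temperature shift for scaling traps of arbitrary shape. The coefficient $b_1$ is confined to a narrow interval. The coefficient $b_2$ takes every value above the curve (\ref{region}), so that the value $26.0$ of Ref.~\cite{CBGL} can be raised to the measured one while keeping $b_1=-3.426$. The bounds on $b_1$ survive critical fluctuations, and the range of the logarithmic coefficient is given by (\ref{region2}).

The comparison principle shows what such agreement costs. A scaling trap can reproduce the $^{39}$K results at HF level only if it rises faster than $r^3$ somewhere below the energy $k_BT$, whereas the experimental trap was nearly harmonic. The shape of the trap therefore does not account for the discrepancy. We have not identified its actual origin, nor evaluated the constant that accompanies the logarithm. Correlations, finite-size corrections and departures from equilibrium remain as possible causes.

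\end{document}
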